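\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{A short proof that confetti percolation is critical at $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hirsch showed that confetti percolation with square leaves has an unbounded black component
exactly when $p>1/2$. We give a short proof that needs no discretization, no RSW theorem, no
uniqueness theorem and no renormalization. Percolation at $p=1/2$ is excluded by Euler's formula.
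Percolation for $p>1/2$ follows by reading one differential inequality along one line segment.
\end{abstract}

\section{Introduction}
Confetti percolation is the two-colored dead leaves model. Copies of a fixed shape, each black with
probability $p$ and white otherwise, are dropped on the plane by a space-time Poisson process, and
every point takes the color of the first copy that covers it. Benjamini and
Schramm~\cite[Problem 5]{BS} asked whether $p_c=1/2$ for disks, and Hirsch~\cite{Hirsch} proved this
for squares. He obtained $\theta(1/2)=0$ from Zhang's argument, after adapting the uniqueness theorem
of~\cite{GKR}. For $p_c\le1/2$ he followed Bollob\'as and Riordan~\cite{BR}, combining an RSW
theorem, a sharp-threshold theorem and a long coupling argument that repairs discretization errors.
M\"uller~\cite{Muller} then settled the case of disks, and Ahlberg, Tassion and Teixeira~\cite{ATT}
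allowed random radii. Both papers also rest on RSW theory.

The most economical proofs of $p_c\le1/2$ that we know are due to Ghosh and Roy~\cite{GR} and to
Last, Peccati and Yogeshwaran~\cite{LPY}. They first prove that the phase transition is sharp, by the
method of Duminil-Copin, Raoufi and Tassion~\cite{DRT,DRTv}: the OSSS inequality~\cite{OSSS} is
averaged over a family of explorations, and the resulting infinite system of differential
inequalities is analyzed in a separate lemma. Both papers truncate time. In addition, \cite{GR}
discretizes space with a vanishing mesh, while \cite{LPY} develops a theory of continuous-time
decision trees. Here we reprove both halves of Hirsch's result without these steps. We show that
$\theta(1/2)=0$ for all the leaves he considers (Proposition~\ref{harrisProp}), and that
$\theta(p)\ge c(p-1/2)$ for squares (Theorem~\ref{mainThm}).

Section~\ref{defSec} introduces the model and the three textbook facts on Poisson processes that we
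use. In Section~\ref{critSec} we run Zhang's argument (see~\cite[Chapter 11]{Grimmett}) on the eight
half-sides of a square instead of its four sides. It then yields enough arms for a direct count in
the spirit of Burton and Keane~\cite{BK}. The idea of using more than four arcs appears, for general
planar graphs, in the work of Glazman, Harel and Zelesko~\cite{GHZ}.

Section~\ref{superSec} is independent of Section~\ref{critSec}. It proves a differential inequality
of the type introduced by Aizenman and Barsky~\cite{AB}, by exploring from a ghost field as
Hutchcroft~\cite{Hutchcroft} does on lattices. We need only the original OSSS inequality for finitely
many coordinates, and we include its short proof. Two observations make this enough. First, all the
leaves ever centered in a unit square can serve as one coordinate, because the Poincar\'e inequality
bounds the influence of that coordinate by the expected number of pivotal leaves in it. Second,
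self-duality makes the ghost connection probability arbitrarily steep at $p=1/2$, so that a
comparison with an explicit function finishes the proof. The tools are therefore known ones, and our
contribution is the way they are combined. Section~\ref{shapeSec} settles a topological point that
does not arise for squares.

\section{Notation and basic facts}
\label{defSec}
Put $\Lambda_r=[-r,r]^2$ and $Q=\Lambda_{1/2}$. As in~\cite{Hirsch}, the leaf shape $A\subset\R^2$ is
compact and path-connected, contains the origin $o$ in its interior, is invariant under the eight
symmetries of $Q$, and has a boundary of finite length $\mathcal H^1(\partial A)$. By scaling we may
assume $A\subset Q$.

Let $X$ be a unit-intensity Poisson process on $\R^2\times[0,\infty)$ whose points are independently
black with probability $p\in(0,1)$ and white otherwise. A point $(z,t)$ stands for the \emph{leaf}
$z+A$, with center $z$ and arrival time $t$. Each point of the plane receives the color of the
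earliest leaf containing it. A bounded region can be cut into finitely many cells so small that any
leaf centered in a cell covers that cell. Hence almost surely only finitely many leaves are visible
in the region, and with positive probability the region is entirely black.

Let $\theta(p,A)$ be the probability that $o$ lies in an unbounded black connected component. It is
non-decreasing in $p$. For square leaves we write $\theta(p)=\theta(p,Q)$ and
$p_c=\inf\{p:\theta(p)>0\}$. An event is \emph{black-increasing} if it is preserved by adding black
leaves and deleting white ones. We use the following general facts, see~\cite{LP}.
\begin{enumerate}
\item[(P1)] \emph{Ergodicity.} An event that is invariant under translations of the plane has
probability $0$ or $1$.
\item[(P2)] \emph{Harris's inequality} \cite[Theorem 20.4]{LP}. Black-increasing events are
positively correlated, and so are their complements.
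\item[(P3)] \emph{Poincar\'e inequality} \cite[Theorems 18.7 and 4.1]{LP}. If $Y$ is a Poisson
process with $\sigma$-finite intensity and $F$ is bounded and measurable, then
$\Var F(Y)\le\E\sum_{x\in Y}\big(F(Y)-F(Y\setminus\{x\})\big)^2$.
\end{enumerate}
We also record three elementary properties of the coloring.

\begin{lemma}
\label{geomLem}
\begin{enumerate}
\item[(a)] The boundary $\partial\Lambda_n$ can be partitioned into $N_n$ connected monochromatic
pieces, where $\E N_n=O(n)$.
\item[(b)] Almost surely, every unbounded black component is path-connected.
\item[(c)] Let $A=Q$ and fix a square. Almost surely it contains a black path from left to right or a
white path from top to bottom.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) it suffices to treat an axis-parallel segment $I$ so short that $I\subset z+A$ for a set of
centers $z$ of positive area. The arrival time $T$ of the first leaf containing $I$ is exponential,
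and is independent of the leaves not containing $I$. Cut $I$ wherever it meets the boundary of a leaf
that arrived before $T$. The cut points and the intervals between them are monochromatic, and the
expected number of cut points is at most
$$\E T\int_{\R^2}\#\big(I\cap(z+\partial A)\big)\,dz\le\E T\cdot|I|\cdot\mathcal H^1(\partial A)<\infty .$$

If $A=Q$, the coloring is polygonal. That is, the plane has a locally finite triangulation whose
vertices, open edges and open triangles are monochromatic, and this gives (b). Triangulate the square
in (c) in the same way and pass to the barycentric subdivision. An edge whose endpoints have the same
color is now entirely of that color, so (c) is the Hex lemma for a triangulated square with
two-colored vertices. For other shapes, (b) is proved in Section~\ref{shapeSec}.
\end{proof}

\section{$\theta(1/2)=0$}
\label{critSec}
\begin{proposition}
\label{harrisProp}
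For every shape $A$ as in Section~\ref{defSec} we have $\theta(1/2,A)=0$.
\end{proposition}
\begin{proof}
Let $p=1/2$ and assume that $\theta(1/2,A)>0$.

\medskip\noindent\emph{Step 1: eight alternating arms.}
Let $B=\Lambda_m$. The corners and the midpoints of the sides cut $\partial B$ into eight closed
segments $I_1,\dots,I_8$, listed in cyclic order. An \emph{arm} is a monochromatic path that starts
on $\partial B$ and never returns to $B$. Let $E_j$ be the event that black arms starting in $I_j$
reach arbitrarily far. These events are black-increasing. They have the same probability, since the
symmetries of $B$ permute the segments transitively.

If $B$ meets an unbounded black component, then some $E_j$ occurs: by Lemma~\ref{geomLem}(b) there
are black paths from $B$ to arbitrarily distant points, and we follow them from their last visit to
$B$. Hence (P2) and (P1) give
$$\Prob(E_1^c)^8\le\Prob(E_1^c\cap\dots\cap E_8^c)\longrightarrow0\qquad(m\to\infty).$$
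Fix $m$ with $\Prob(E_1^c)\le1/16$. Let $F$ be the event that black arms from each of
$I_1,I_3,I_5,I_7$ and white arms from each of $I_2,I_4,I_6,I_8$ reach arbitrarily far. By the
symmetry between the colors, $\Prob(F)\ge1/2$.

\medskip\noindent\emph{Step 2: painting $B$ black.}
Let $Y\subset X$ consist of the leaves with center in $\Lambda_{m+1}$ and arrival time at most
$\tau$, where $\tau>0$ is so small that $\Prob(Y\ne\emptyset)\le1/4$. With probability at least
$1/4$, the coloring defined by $X\setminus Y$ satisfies $F$. Independently, with positive
probability, the leaves of $Y$ are all black, are all centered in $B$, and cover $B$. Let $J$ be the
intersection of these two events, so that $\Prob(J)>0$.

Suppose that $J$ occurs. The union $D$ of the leaves of $Y$ is compact and path-connected, and
$B\subset D\subset\Lambda_{m+1/2}$. Any other leaf that meets $D$ is centered in $\Lambda_{m+1}$, so
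it arrives after time $\tau$. Thus the coloring of $X$ is obtained from that of $X\setminus Y$ by
painting $D$ black.

Let $R\supset\Lambda_{m+1}$ be any closed square. A \emph{white region} of $R$ is a path-component of
the white part of $R$ that meets $\partial R$. It is \emph{adjacent} to $D$ if some path starts in
$D$ and afterwards stays in the region. We claim that
\begin{equation}
\label{fourEq}
\text{$D$ is adjacent to four distinct white regions of $R$.}
\end{equation}
Indeed, take eight alternating arms for $X\setminus Y$, stopped when they hit $\partial R$. After the
painting, the black arms are still black, and each white arm is still white after its last visit to
$D$. By the Jordan curve theorem, the black set formed by $B$ and the four black arms separates these
four white tails from one another in $R$. This proves~\eqref{fourEq}.

\medskip\noindent\emph{Step 3: counting.}
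For large $n$, place at least $cn^2$ disjoint translates of $\Lambda_{m+1}$ inside $\Lambda_n$, where
$c=c(m)>0$. Let $K$ count those for which the corresponding translate of $J$ occurs. Then
$\E K\ge c\,\Prob(J)n^2$. Let $W$ be the number of white regions of $\Lambda_n$, and note that
$W\le N_n$.

Form a simple bipartite graph by joining each of the $K$ sets $D$ to four white regions as
in~\eqref{fourEq}. Its vertices are disjoint path-connected sets, so the graph is planar: connect the
attaching paths by a tree inside each set, and contract the trees. By Euler's formula, a simple
bipartite planar graph has at most twice as many edges as vertices. Hence $4K\le2(K+W)$, so
$K\le W\le N_n$. For large $n$ this contradicts $\E N_n=O(n)$.
\end{proof}

\section{$p_c\le1/2$}
\label{superSec}
In this section $A=Q$.

\subsection{The OSSS inequality}
The next lemma and its proof are due to O'Donnell, Saks, Schramm and Servedio~\cite{OSSS}. Let
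$\omega=(\omega_i)$ be a finite family of independent random elements, and let $f=f(\omega)$ take
values in $\{0,1\}$. Write $\Var_if$ for the variance of $f$ in $\omega_i$, with the other
coordinates held fixed. An \emph{exploration} reads distinct coordinates one at a time. It uses only
the values already read to decide whether to stop and, if not, which coordinate to read next.

\begin{lemma}
\label{osssLem}
If the values read by an exploration determine $f$, then
$$\Var f\le\sum_i\Prob(\omega_i\text{ is read})\,\E\Var_if.$$
\end{lemma}
\begin{proof}
Let $i_1,\dots,i_\kappa$ be the indices read, in order. Let $\omega'$ be an independent copy of
$\omega$, and obtain $\omega^k$ from $\omega$ by replacing the coordinates $i_1,\dots,i_k$ with those
of $\omega'$. Given the first $k$ values read, $\omega^k$ consists of coordinates of $\omega'$ and
unread coordinates of $\omega$, so it has the unconditional law of $\omega$. In particular,
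$f(\omega^\kappa)$ is an independent copy of $f(\omega^0)=f(\omega)$. Likewise, given that
$k\le\kappa$ and $i_k=i$, the pair $(\omega^{k-1},\omega^k)$ is distributed as $\omega$ before and
after its $i$th coordinate is resampled. Therefore
\begin{align*}
2\Var f=\Prob\big(f(\omega^0)\ne f(\omega^\kappa)\big)
&\le\sum_{i,k}\Prob\big(k\le\kappa,\ i_k=i,\ f(\omega^{k-1})\ne f(\omega^k)\big)\\
&=\sum_{i,k}\Prob(k\le\kappa,\ i_k=i)\cdot2\,\E\Var_if.\qedhere
\end{align*}
\end{proof}

\subsection{A differential inequality}
Let $L\ge3$ be an integer, and run the confetti process on the torus $(\R/L\Z)^2$. The \emph{tiles}
are the closed squares $Q_u=u+Q$ with $u\in(\Z/L\Z)^2$. Let $X_v$ consist of all the leaves centered
in $v+[-1/2,1/2)^2$, whatever their arrival time. The processes $X_v$ are independent, and the
coloring of $Q_u$ is determined by the nine of them with $|v-u|_\infty\le1$.

Independently of $X$, \emph{mark} each tile with probability $h$, different tiles being independent.
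A tile is \emph{reached} if it is marked or is joined to a marked tile by a black path. Let $f$ be
the indicator that $Q_o$ is reached. If $\mathcal C$ denotes the set consisting of $Q_o$ and the
tiles joined to it by a black path, then
\begin{equation}
\label{magEq}
M(p,h):=\E f=1-\E_p(1-h)^{|\mathcal C|}.
\end{equation}

\begin{lemma}
\label{diffLem}
On $(0,1)\times[0,1)$ the function $M$ has continuous non-negative partial derivatives, and
$$M(1-M)\le h\,\partial_hM+9M\,\partial_pM.$$
\end{lemma}
\begin{proof}
Call a leaf \emph{pivotal} if switching its color changes $f$, and call a tile pivotal if switching
its mark does. In order of arrival, the centers of the leaves are independent and uniform on the
torus, so the number $S$ of leaves needed to cover the torus has finite mean. Given the centers, $f$
is an increasing function of $S$ independent colors and $L^2$ independent marks. Apply Russo's
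formula~\cite[Theorem 2.25]{Grimmett} conditionally on the centers. The conditional derivatives are
polynomials bounded by $S$ and $L^2$, so dominated convergence shows that
$$\partial_pM=\E\,\#\{\text{pivotal leaves}\},\qquad\partial_hM=\E\,\#\{\text{pivotal tiles}\},$$
and that both derivatives are continuous.

We use Lemma~\ref{osssLem}, taking as coordinates the $L^2$ marks and the $L^2$ processes $X_v$. The
variance of $f$ in a mark is $h(1-h)$ if the tile is pivotal and $0$ otherwise. Hence
\begin{equation}
\label{markEq}
\sum_{\text{marks }i}\E\Var_if\le h\,\partial_hM.
\end{equation}
The black set obtained by deleting a leaf lies between the black sets obtained by coloring that leaf
white and black. So a leaf whose deletion changes $f$ is pivotal. Applying (P3) to each $X_v$, with
the other coordinates fixed, gives
\begin{equation}
\label{leafEq}
\sum_v\E\Var_{X_v}f\le\sum_v\E\,\#\{\text{pivotal leaves in }X_v\}=\partial_pM.
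\end{equation}

Now we describe the exploration. To \emph{inspect} a tile means to read those of its nine processes
$X_v$ that are still unread. First read all the marks and inspect all the marked tiles. Then, as long
as some uninspected tile is joined to a marked tile by a black path lying in the union of the
inspected tiles, inspect the first such tile in a fixed order.

Only reached tiles are inspected. Conversely, every reached tile is inspected in the end. Otherwise a
black path would lead from a marked tile to an uninspected one, and this path, stopped when it first
touches an uninspected tile, would let the exploration continue. Thus the exploration determines $f$,
and it reads $X_v$ only if one of nine given tiles is reached. By translation invariance this has
probability at most $9M$. Since $\Var f=M(1-M)$, the claim follows from Lemma~\ref{osssLem},
\eqref{markEq} and~\eqref{leafEq}.
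\end{proof}

\subsection{Percolation above $1/2$}
\begin{theorem}
\label{mainThm}
There is $c>0$ such that $\theta(p)\ge c(p-1/2)$ for all $p\in(1/2,1)$. Consequently, by
Proposition~\ref{harrisProp}, $\theta(p)>0$ if and only if $p>1/2$, and $p_c=1/2$.
\end{theorem}
\begin{proof}
For $n\ge1$, let $a_n(p)$ be the probability, in the plane, that a black path joins $Q_o$ to a tile
$Q_u$ with $u\in\Z^2$ and $|u|_\infty=n$. Since the path can be stopped at the first such tile, this
probability is the same on every torus with $L\ge2n+3$.

At $p=1/2$, Lemma~\ref{geomLem}(c) and symmetry show that a block of $(n+1)\times(n+1)$ tiles has a
black left-right crossing with probability at least $1/2$. The crossing starts in one of the $n+1$
leftmost tiles, so $(n+1)a_n(1/2)\ge1/2$. By~\eqref{magEq},
\begin{equation}
\label{chiEq}
\partial_hM(1/2,0)=\E_{1/2}|\mathcal C|\ge\sum_{1\le n\le(L-3)/2}\frac1{2(n+1)}
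\longrightarrow\infty\qquad(L\to\infty).
\end{equation}

Fix $p=1/2+\eps\in(1/2,1)$, $n\ge1$ and $\eta\in(0,1)$. By~\eqref{chiEq} we can choose $L\ge2n+3$
with $\eta\,\partial_hM(1/2,0)>1$. For $t\in[0,1]$ put
$$g(t)=M(1/2+\eps t,\ \eta t),\qquad b(t)=\frac\eps9\cdot\frac t{1+t}.$$
We claim that $g>b$ on $(0,1]$. This holds for small $t$, because $g(0)=b(0)=0$ and $g'(0)>1>b'(0)$.
If the claim fails, there is a first $t>0$ with $g(t)=b(t)$. At this point $g'(t)\le b'(t)$ and
$9g(t)\le\eps t$. Lemma~\ref{diffLem}, applied at $(1/2+\eps t,\eta t)$, gives
$$b(t)\big(1-b(t)\big)\le\eta t\,\partial_hM+\eps t\,\partial_pM=t\,g'(t)\le t\,b'(t)=\frac{b(t)}{1+t}.$$
This says that $b(t)\ge t/(1+t)$, which is false. The claim follows.

If $Q_o$ is reached, then either a tile $Q_u$ with $|u|_\infty\le n$ is marked, or the event defining
$a_n(p)$ occurs. Hence
$$\eps/18=b(1)<g(1)=M(p,\eta)\le a_n(p)+(2n+1)^2\eta.$$
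The two ends of this chain do not involve $L$, so letting $\eta\to0$ gives $a_n(p)\ge\eps/18$ for
every $n$.

Finally, let $q=\Prob_{1/2}(Q\text{ is black})>0$. By (P2), with probability at least $q\eps/18$ the
tile $Q_o$ is entirely black and is joined by a black path to a tile at distance $n$. These events
decrease in $n$, and on their intersection $o$ lies in an unbounded black component. Thus
$\theta(p)\ge q\eps/18$.
\end{proof}

\begin{remark}
This section used the square shape only through Lemma~\ref{geomLem}(c), whose proof needs only a
monochromatic triangulation of a square, possibly with curved edges. Such a triangulation exists
whenever $A$ is semialgebraic~\cite[Theorem 9.2.1]{BCR}. So the same proof covers disks, the case of
the original question, first settled in~\cite{Muller}.
\end{remark}

\section{Proof of Lemma~\ref{geomLem}(b) for general shapes}
\label{shapeSec}
This section is needed only to obtain Proposition~\ref{harrisProp} for non-polygonal leaves. For such
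leaves we work on the completed probability space, where events asserting the existence of paths are
measurable because they are analytic.

By the proof of Lemma~\ref{geomLem}(a), almost surely the boundary of every closed axis-parallel
rectangle $R$ with rational corners splits into finitely many connected monochromatic pieces. Let $C$
be an unbounded black component. A non-empty subset of $C\cap R$ that is relatively open and closed
must meet $\partial R$, since otherwise it would be a bounded open and closed subset of $C$. It
therefore contains one of the pieces. Hence $C\cap R$ has finitely many components, and each of them
is relatively open. As $R$ can be arbitrarily small, $C$ is locally connected.

The visible part of a leaf is a difference of two closed sets. So the white set is an $F_\sigma$, the
black set is a $G_\delta$, and its relatively closed subset $C$ is completely metrizable. By the
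Mazurkiewicz--Moore--Menger theorem~\cite[\S50]{Kuratowski}, every connected, locally connected,
completely metrizable space is path-connected. \qed

\end{document}
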